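\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{itemsep=0.25em,topsep=0.4em}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Extend}{\texttt{Extend}}
\newcommand{\Avoid}{\texttt{Avoid}}
\newcommand{\FarCut}{\texttt{FarCut}}

\title{Enumerating Small Potential Maximal Cliques\\ by Branching on Minimum Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The maximal cliques of the minimal triangulations of a graph are called its
\emph{potential maximal cliques (PMCs)}. Kenig recently proved that the PMCs of
size at most $k$ that contain a given set $I$ and avoid a given set $O$ can be
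listed deterministically with delay $2^{O(k^3)}n^4\log n$. That proof uses
recursive understanding: it solves the problem on unbreakable graphs, and then
repeatedly replaces pieces of the input by small equivalent graphs.

We give a short and elementary proof, which also lowers the delay to
$(k+1)^{O(k^2)}n^2(n+m)$ for graphs with $n$ vertices and $m$ edges. Each PMC is
found by trying all pairs of vertices and exploring, for each pair, a search
tree of depth $O(k^2)$ that branches on minimum cuts. The only outside results
we need are the Bouchitt\'e--Todinca characterization of PMCs and basic facts
about maximum flows.
\end{abstract}

\section{Introduction}\label{sec:intro}

A graph is \emph{chordal} if all its induced cycles are triangles. A
\emph{minimal triangulation} of a graph $G$ is an edge-minimal chordal
supergraph of $G$ on the same vertices. A nonempty set that is a maximal clique
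of at least one minimal triangulation is a \emph{potential maximal clique}
(PMC) of $G$. For instance, the PMCs of a cycle are all of its vertex triples.

Once the PMCs have been listed, treewidth and minimum fill-in can be computed in
time polynomial in the size of the graph and the length of the
list~\cite{bt2001}. The same holds for many induced-subgraph
problems~\cite{ftv2015}. The list can be exponentially long, but only the PMCs
with at most $k$ vertices matter for deciding whether the treewidth is less than
$k$. One would therefore like to list the small PMCs without paying for the
large ones.

\paragraph{Our results.}
Fix $k\ge1$ and sets $I,O\subseteq V(G)$. A \emph{solution} is a PMC $\Omega$
with $|\Omega|\le k$, $I\subseteq\Omega$ and $\Omega\cap O=\emptyset$. As
in~\cite{kenig2026}, the task of finding a solution, or reporting that there is
none, is called \Extend.

\begin{theorem}[Main result]\label{thm:main}
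On a graph with $n\ge2$ vertices and $m$ edges, \Extend{} can be solved
deterministically in time
\[
 (k+1)^{O(k^2)}\,n^2(n+m).
\]
The solutions can be listed, each exactly once, with delay bounded by the same
expression. The bound includes the time before the first output and after the
last, so listing $M$ solutions takes time $(M+1)(k+1)^{O(k^2)}n^2(n+m)$.
\end{theorem}

Kenig~\cite[Theorem~1.1]{kenig2026} proved this statement with the bound
$2^{O(k^3)}n^4\log n$. Since $k+1\le2^k$ and $m\le n^2$,
Theorem~\ref{thm:main} implies that result. The proof in~\cite{kenig2026} is the
only earlier one we know. It follows the recursive understanding method of
Chitnis et al.~\cite{chitnis2016} and Lokshtanov et al.~\cite{lokshtanov2018},
and combines an algorithm for unbreakable graphs, a compression of torsos, a
family of test graphs, and a recursion driven by a routine that finds
separations with two large sides. We use none of these.

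Our tools are closer to the important separators of Marx~\cite{marx2006} and of
Chen, Liu, and Lu~\cite{chen2009}, which Korhonen~\cite{korhonen2020} used to
list small minimal separators. The nearest precedent is Kenig's work on
connectivity-preserving important separators~\cite{kenig2025}. It solves
cut-uncut problems by finding connected subgraphs that survive in a solution,
forbidding their deletion, and solving the remaining cut problem. We follow the
same plan.

\paragraph{Protecting the links.}
A nonempty set $\Omega$ is a PMC exactly when no component of $G-\Omega$ is
adjacent to all of $\Omega$, and any two vertices of $\Omega$ have a
\emph{link}, that is, a path between them with no internal vertex in
$\Omega$~\cite{bt2001}. The first condition asks for a cut, and the second asks
that certain connections survive. To handle the second, we show how to guess
paths that avoid $N[Q]$, where $Q$ is a connected set with at most $k$ neighbors
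of which only one vertex is known (Theorem~\ref{thm:avoid}). This applies to
PMCs because, for each $w\in\Omega$, the set $\Omega\setminus\{w\}$ is the
neighborhood of a connected set containing $w$. Fomin and
Villanger~\cite{fv2012} also use this description of a PMC.

\paragraph{Breaking a full component.}
Suppose that links are guaranteed for all pairs of a set $J\supseteq I$, and
that a component $C$ of $G-J$ is adjacent to all of $J$. It then suffices to
delete a small set $X\subseteq C$ so that no remaining part of $C$ is adjacent
to all of $J$. No links have to be arranged for the vertices of $X$, because
some set between $J$ and $J\cup X$ is automatically a PMC. Finding $X$ is a pure
cut problem (Theorem~\ref{thm:complete}). For $J$ we use either $I$ itself or a
minimum cut that contains $I$.

\paragraph{From constrained search to enumeration.}
This step is the Lawler--Murty scheme~\cite{lawler1972,murty1968}, applied as
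in~\cite{kenig2026}. Let $\Omega$ be a solution for $(I,O)$, and write
$\Omega\setminus I=\{x_1,\dots,x_p\}$. By Lemmas~\ref{lem:pmc}
and~\ref{lem:basic}(a), no PMC is a proper subset of another, so every other
solution omits some $x_j$. Classifying by the least such $j$ partitions the
other solutions among the $p\le k$ instances
\[
 \bigl(I\cup\{x_1,\dots,x_{j-1}\},\ O\cup\{x_j\}\bigr),\qquad 1\le j\le p.
\]
Keep a stack of instances, each stored with one solution, and start with the
input instance if it has a solution. Repeatedly pop an instance, print its
solution, run \Extend{} on its at most $k$ subinstances, and push those that
have a solution. Every solution is printed once, and every waiting period
contains at most $k$ calls to \Extend. It remains to prove the search bound.

\paragraph{Organization.}
Section~\ref{sec:prelim} collects standard facts about PMCs and cuts.
Section~\ref{sec:avoid} finds the paths to protect, and Section~\ref{sec:break}
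solves the cut problem. Section~\ref{sec:extend} combines the two.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Graphs and neighborhoods.}
Graphs are finite, simple, and undirected, and we identify components with their
vertex sets. We write $A+v$ and $A-v$ for $A\cup\{v\}$ and $A\setminus\{v\}$.
The set $N(A)$ consists of the vertices outside $A$ that have a neighbor in $A$,
and $N[A]=A\cup N(A)$. We say that $A$ \emph{sees} $J$ if $J\subseteq N(A)$. A
component of $G-J$ that sees $J$ is \emph{full}.

\paragraph{Potential maximal cliques.}
We use PMCs only through the following characterization.

\begin{lemma}[{\cite[Theorem~3.15]{bt2001}}]\label{lem:pmc}
A nonempty set $\Omega\subseteq V(G)$ is a PMC of $G$ if and only if $G-\Omega$
has no full component and every two vertices of $\Omega$ have a link.
\end{lemma}

In particular, we can test whether a set is a solution in time $O(k^2(n+m))$.
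The next two consequences are known (see~\cite{bt2001,bt2002}); we include their
proofs.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[label=(\alph*)]
\item If $\Omega$ is a PMC of $G$, $J\subseteq\Omega$ and
$y\in\Omega\setminus J$, then the component of $G-J$ containing $y$ is full.
\item If $\Omega$ is a PMC of $G-v$, then $\Omega$ or $\Omega+v$ is a PMC of $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A link from $y$ to $u\in J$ lies in this component, except for its end $u$.

(b) The links in $G-v$ remain links in $G$, for both $\Omega$ and $\Omega+v$. If
$\Omega$ is not a PMC of $G$, then $G-\Omega$ has a full component, which must
contain $v$. This component links $v$ to every vertex of $\Omega$. No component
of $G-(\Omega+v)=(G-v)-\Omega$ sees $\Omega$, so $\Omega+v$ is a PMC of $G$.
\end{proof}

\paragraph{Algorithmic conventions.}
Graphs are stored as adjacency lists; converting from a matrix costs $O(n^2)$
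time. We describe search trees in terms of guesses. A \emph{step} is a
computation of time $(k+1)^{O(1)}(n+m)$ followed by a choice among $O(k)$
options. We \emph{can guess an object in $s$ steps} if we have a procedure for
which some sequence of choices returns such an object within $s$ steps. A
\emph{hidden} set is not part of the input. It only serves to say which choices
are correct. A run is discarded if it exceeds the step bound or reaches an
instruction that cannot be carried out. All runs can thus be executed
deterministically in time $(k+1)^{O(s)}(n+m)$. We test every final answer, so
wrong guesses do no harm.

\paragraph{Minimum cuts.}
For disjoint vertex sets $A,B$ of a graph $H$, an \emph{$A,B$-cut} is a subset of
$V(H)\setminus(A\cup B)$ that meets every path from $A$ to $B$. If the minimum
size of such a cut is $\lambda$, then Menger's theorem gives $\lambda$ paths
from $A$ to $B$ whose interiors are pairwise disjoint and avoid $A\cup B$. Every
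minimum cut consists of one internal vertex from each of these paths.

The next two lemmas are a simple form of the branching for important
separators~\cite{marx2006,chen2009}. In both, $L$ is a set of vertices that cuts
may not use.

\begin{lemma}[Farthest minimum cut]\label{lem:far}
Given $H$, disjoint sets $A,B$, and a set $L$, we can decide in time
$O(k(n+m))$ whether some $A,B$-cut avoiding $L$ has size at most $k$. If so, in
the same time we can find a smallest such cut $Z$ with the following property:
for every $z\in Z$, all $(A+z),B$-cuts avoiding $L$ are larger than $Z$.
\end{lemma}
\begin{proof}
Replace each vertex $v$ by an arc $v^-v^+$, of infinite capacity if
$v\in A\cup B\cup L$ and of capacity one otherwise. Replace each edge $uv$ by
arcs $u^+v^-$ and $v^+u^-$ of infinite capacity. The copies of $A$ are the
sources, and the copies of $B$ are the sinks. After at most $k+1$ augmentations,
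either the flow exceeds $k$ or it is maximum. In the latter case, let $R$ be the
set of nodes that can reach a sink in the residual network. The arcs entering
$R$ form a minimum cut $\{z^-z^+:z\in Z\}$. For $z\in Z$ we have $z^+\in R$, so
making $z$ a source creates an augmenting path.
\end{proof}

We denote this cut by $\FarCut(H,A,B,L)$, and omit $L$ when it is empty.

\begin{lemma}[Cutting off a hidden set]\label{lem:push}
We are given $H$, a vertex $d$, and sets $B,L$. Let $D\ni d$ be a hidden
connected set with $N_H[D]\cap B=\emptyset$, $N_H(D)\cap L=\emptyset$ and
$|N_H(D)|\le k$. In $O(k)$ steps we can guess a smallest $D,B$-cut $Z$ among
those avoiding $L$. In particular, $|Z|\le|N_H(D)|$.
\end{lemma}
\begin{proof}
Start with $A=\{d\}$. Compute $Z=\FarCut(H,A,B,L)$, and guess whether $Z$ meets
$D$. If it does, guess a vertex of $Z\cap D$, add it to $A$, and repeat. We
always have $A\subseteq D$, so $|Z|\le|N_H(D)|\le k$. Each repetition increases
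$|Z|$, so there are at most $k$ repetitions. When $Z$ misses $D$, the connected
set $D$ lies in the component of $H-Z$ containing $d$, and hence $Z$ is a
$D,B$-cut. It is smallest because every $D,B$-cut is an $A,B$-cut.
\end{proof}

\section{Finding paths that avoid a hidden set}\label{sec:avoid}

A \emph{demand} is a pair $(a,B)$ consisting of a vertex and a vertex set. A set
$U$ \emph{satisfies} the demand if $G[U]$ contains a path from $a$ to a vertex
of $B$. The path may have length zero.

\begin{theorem}\label{thm:avoid}
We are given $G$, a vertex $w$, and a list $\mathcal D$ of $t\le k^2$ demands.
Let $Q\ni w$ be a hidden connected set such that $|N(Q)|\le k$ and
$V(G)\setminus N[Q]$ satisfies all demands. In $O(k+t)$ steps we can guess a set
$U\subseteq V(G)\setminus N[Q]$ that satisfies all demands.
\end{theorem}

Kenig~\cite{kenig2025} obtains a guarantee of this kind for keeping one set of
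terminals connected, with $2^{O(k^2\log k)}$ candidates, and also restores
connectivity by branching on vertices of minimum cuts. We need targets that are
sets, and fewer candidates, so we give a direct argument.

Algorithm~\ref{alg:avoid} keeps sets $F$, $X$ and $K$ of vertices known to lie
in $Q$, in $N(Q)$, and outside $N[Q]$, respectively. Each round computes a
minimum cut between $F$ and $K$. If the cut meets $N[Q]$, we learn a new vertex
of $F$ or $X$. Otherwise the whole $K$-side of the cut, including the cut, is
safe to use. Merely absorbing this side could take many rounds, for example
along a long path. A second cut therefore supplies a safe vertex $y$ farther
ahead. We show that adding $y$ enlarges the first cut, merges two components, or
satisfies a demand.

\begin{algorithm}[H]
\caption{$\Avoid(G,k,w,\mathcal D)$}\label{alg:avoid}
\begin{algorithmic}[1]
\State $F\gets\{w\}$; \ $X\gets\emptyset$; \ $K\gets\{a:(a,B)\in\mathcal D\}$
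\Loop
 \State $H\gets G-X$; \ $Z\gets\FarCut(H,F,K)$
 \If{we guess that $Z$ meets $N[Q]$}
  \State guess $z\in Z\cap N[Q]$ and whether $z\in Q$; add $z$ to $F$ if so, and to $X$ if not\label{line:hit}
 \Else
  \State $U\gets$ the union of $Z$ and the components of $H-Z$ that meet $K$\label{line:U}
  \State \textbf{if} $U$ satisfies all demands \textbf{then return} $U$
  \State pick an unsatisfied demand $(a,B)$; \ $A\gets$ the component of $G[U]$ containing $a$
  \State $T\gets F\cup(K\setminus A)\cup(B\setminus X)$; \ $Y\gets\FarCut(H,K\cap A,T)$
  \State guess $y\in Y\setminus N[Q]$; \ $K\gets U+y$\label{line:jump}
 \EndIf
\EndLoop
\end{algorithmic}
\end{algorithm}

\subsection{Correctness of \Avoid}

We follow a run in which all guesses are correct. In line~\ref{line:U} we have
$K\subseteq U$ and $U\cap F=\emptyset$. Moreover, every component $A$ of $G[U]$
has two properties.
\begin{enumerate}[label=(U\arabic*),leftmargin=*]
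\item\label{U1} $A$ meets $K$. Indeed, since $Z$ is a minimum cut, each of its
vertices has a neighbor in a component of $H-Z$ that meets $K$.
\item\label{U2} Every path of $H$ from $A$ to $V(H)\setminus A$ meets $Z\cap A$.
Indeed, a vertex of $A\setminus Z$ has all its $H$-neighbors in $A$.
\end{enumerate}

\begin{lemma}\label{lem:invariant}
Every instruction of the run can be carried out, every set $U$ avoids $N[Q]$,
and each round begins with
\begin{equation}\label{eq:invariant}
 w\in F\subseteq Q,\qquad X\subseteq N(Q),\qquad K\cap N[Q]=\emptyset.
\end{equation}
The cuts satisfy $|Z|+|X|\le k$ and $|Y|\le|Z\cap A|$ when they are computed.
\end{lemma}
\begin{proof}
Condition~\eqref{eq:invariant} holds initially. When it holds, $N(Q)\setminus X$
is an $F,K$-cut in $H$, so $Z$ exists and $|Z|+|X|\le k$. Line~\ref{line:hit}
preserves~\eqref{eq:invariant}.

Suppose that $Z$ misses $N[Q]$. Then $N[Q]\setminus X$ is connected in $H-Z$ and
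contains $w$, so it lies in a component that misses $K$. Hence
$U\cap N[Q]=\emptyset$. If the round continues, then $T\cap A=\emptyset$, so
by~\ref{U2} the set $Z\cap A$ is a $(K\cap A),T$-cut in $H$. Thus $Y$ exists and
$|Y|\le|Z\cap A|$. By assumption, $G-N[Q]$ contains a path from $a$ to $B$. This
is a path of $H$ from $K\cap A$ to $T$, so it contains a vertex
$y\in Y\setminus N[Q]$. Line~\ref{line:jump} can therefore be carried out, and
it preserves~\eqref{eq:invariant}.
\end{proof}

\subsection{The number of rounds}

Let $\Psi(U)$ be the number of components of $G[U]$ plus the number of demands
that $U$ does not satisfy.

\begin{lemma}\label{lem:progress}
Suppose that two consecutive rounds reach line~\ref{line:U}, with cuts $Z,Z'$
and sets $U,U'$. If $|Z'|=|Z|$, then $\Psi(U')<\Psi(U)$.
\end{lemma}
\begin{proof}
The two rounds have the same $H$ and $F$. Let $K,A,B,T,Y,y$ be as in the first
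round, with $K$ taken before its update. Then $U+y\subseteq U'$, and $Z'$ is an
$F,(U+y)$-cut. Let $A'$ be the component of $G[U']$ that contains $A$.

Fix $|Z|$ paths from $K$ to $F$ in $H$ as in Menger's theorem. Both $Z$ and $Z'$
are minimum $F,K$-cuts, so each consists of one vertex from every path. The
initial segment of a path up to its vertex in $Z$ lies in $U$, and likewise for
$Z'$ and $U'$. Consequently $p=|Z\cap A|$ is the number of paths that start in
$A$, and $|Z'\cap A'|$ is the number of paths that start in $A'$.

The cut $Y$ contains an internal vertex of each of the $p$ paths that start in
$A$, and $|Y|\le p$. So $|Y|=p$, and $y$ lies on one of these paths. Since $Z'$
separates $y$ from $F$, its vertex on that path comes after $y$. Thus $y\in A'$.
By~\ref{U1} every component of $G[U']$ meets $U+y$, and therefore meets $U$. It
follows that neither term of $\Psi$ increases.

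Suppose that $A'\cap T=\emptyset$. Then $K\cap A'=K\cap A$, so $|Z'\cap A'|=p$.
By~\ref{U2}, the set $Z'\cap A'$ is a cut of size $|Y|$ between $(K\cap A)+y$
and $T$. This contradicts the property of $Y$ in Lemma~\ref{lem:far}. Hence $A'$
meets $T$. As $A'$ misses $F$, it meets $K\setminus A$ or $B$. In the first case
two components have merged. In the second, the demand $(a,B)$ has become
satisfied.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:avoid}]
Each round takes $O(1)$ steps, so by Lemma~\ref{lem:invariant} it suffices to
bound the number of rounds. Give each round the value $\Phi=|Z|+2|X|$, measured
when $Z$ is computed. Then $0\le\Phi\le2k$. Adding $z$ to $F$ increases $|Z|$ by
Lemma~\ref{lem:far}. Adding $z$ to $X$ decreases $|Z|$ by at most one. Enlarging
$K$ does not decrease $|Z|$. So $\Phi$ never decreases, and it increases after
each execution of line~\ref{line:hit}. At most $2k$ rounds execute that line.

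Let $U_1\subseteq\dots\subseteq U_r$ be the sets formed in the first $r$ of the
other rounds. By~\ref{U1}, we have $\Psi(U_1)\le2t$ and
$\Psi(U_{j+1})\le\Psi(U_j)+1$, since only $y$ can create a new component. For
all but at most $2k$ indices $j$, the rounds of $U_j$ and $U_{j+1}$ have the same
value of $\Phi$. These rounds are then consecutive and their cuts have equal
size, so $\Psi$ drops by Lemma~\ref{lem:progress}. Therefore
\[
 0\le\Psi(U_r)\le2t+2k-(r-1-2k),
\]
and there are at most $6k+2t+1$ rounds in total.
\end{proof}

\section{Breaking a full component}\label{sec:break}

Fix an instance $(G,k,I,O)$. A \emph{frame} is a triple $(J,C,W)$ in which
$I\subseteq J\subseteq V(G)\setminus O$, the set $C$ is a full component of
$G-J$, and $W\subseteq C\setminus O$. A set $X\subseteq W$ is \emph{admissible}
if $|J|+|X|\le k$. It \emph{breaks} $C$ if no component of $G[C\setminus X]$ sees
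$J$. The frame is \emph{good} if the following hold.
\begin{enumerate}[label=(G\arabic*),leftmargin=*]
\item\label{G1} For every admissible $X$, any two vertices of $J$ are joined by a
path with no internal vertex in $J\cup X$.
\item\label{G2} Some admissible set breaks $C$.
\end{enumerate}
We allow $J=\emptyset$, in which case only $X=C$ can break $C$.

\begin{theorem}\label{thm:complete}
Given a good frame, we can guess a solution in $O(k^2)$ steps.
\end{theorem}
\begin{proof}
\emph{Finding a breaking set.}
We grow a set $X_0$, initially empty, that is always contained in some hidden
admissible set $X$ that breaks $C$. We stop when $X_0$ itself breaks $C$. Until
then, take a component $E$ of $G[C\setminus X_0]$ that sees $J$, and any vertex
$d\in E$. Guess whether $d\in X$. If so, add $d$ to $X_0$.

Otherwise, let $D\subseteq E$ be the component of $G[C\setminus X]$ that contains
$d$. It does not see $J$, so we can guess $w\in J\setminus N(D)$. In the connected
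graph $H=G[E+w]$, the set $S=N_H(D)$ is contained in $X\cap E$.
Lemma~\ref{lem:push}, with $B=\{w\}$ and $L=E\setminus W$, yields a
$D,\{w\}$-cut $Z\subseteq E\cap W$ in $H$ with $|Z|\le|S|$. This cut is nonempty
because $H$ is connected. Add $Z$ to $X_0$.

The set $X'=(X\setminus S)\cup Z$ is admissible and contains the new $X_0$. To
see that it breaks $C$, let $E'$ be a component of $G[C\setminus X']$. If $E'$
misses $S$, then it misses $X$, so it does not see $J$. If $E'$ meets $S$, then
$D\subseteq E'\subseteq E\setminus Z$, so $E'$ contains no neighbor of $w$. Thus
$X'$ can serve as the new hidden set. Every iteration enlarges $X_0$ and takes
$O(k)$ steps, so we stop after $O(k^2)$ steps.

\emph{Extracting a PMC.}
Let $X_1$ be an inclusion-minimal subset of the final $X_0$ that breaks $C$. It
is nonempty because $C$ is full. Take $x\in X_1$. We check that $J+x$ is a PMC of
$G-(X_1-x)$. Pairs in $J$ have links by~\ref{G1}. By minimality, some component
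of $G[C\setminus(X_1-x)]$ sees $J$. This component contains $x$, so it links $x$
to every vertex of $J$. Finally, no component of $G-(J\cup X_1)$ sees $J+x$:
those inside $C$ do not see $J$, and the others contain no neighbor of $x$.

Now restore the vertices of $X_1-x$ one at a time. By Lemma~\ref{lem:basic}(b),
$G$ has a PMC $\Omega$ with $J\subseteq\Omega\subseteq J\cup X_0$. It is a
solution because $X_0$ is admissible. We guess it with at most $k$ binary
choices.
\end{proof}

\section{Solving \Extend}\label{sec:extend}

It remains to produce a good frame.

\begin{theorem}\label{thm:frame}
If there is a solution $\Omega\ne I$, then there are vertices $d,y$ such that,
given $d$ and $y$, we can guess a good frame in $O(k^2)$ steps.
\end{theorem}

We treat $\Omega$ as hidden, and first guess whether some component of
$G-\Omega$ sees $I$. The next two subsections prove the theorem in the two
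cases.

\subsection{When no component sees \texorpdfstring{$I$}{I}}

Let $y\in\Omega\setminus I$; the vertex $d$ is not used. The component $C$ of
$G-I$ containing $y$ is full by Lemma~\ref{lem:basic}(a). We take $J=I$ and
protect the links of $I$.

Call a pair $u,v\in I$ \emph{fragile} if $G$ has a $\{u\},\{v\}$-cut of size at
most $k$. For each fragile pair, compute such a cut. A link of $u$ and $v$ with
respect to $\Omega$ meets the cut in an internal vertex $a$, which we guess. The
component $D$ of $G-\Omega$ containing $a$ satisfies the demands $(a,N(u))$ and
$(a,N(v))$. Since $D$ does not see $I$, we can guess a vertex
$w\in I\setminus N(D)$. Assign both demands to $w$.

For $w\in I$, let $Q_w$ be the component of $G-(\Omega-w)$ that contains $w$. By
Lemma~\ref{lem:basic}(a), we have $N(Q_w)=\Omega-w$, and so
$\Omega\subseteq N[Q_w]$. A component $D$ of $G-\Omega$ with $w\notin N(D)$ is
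also a component of $G-(\Omega-w)$. It differs from $Q_w$, so it avoids
$N[Q_w]$. Hence Theorem~\ref{thm:avoid} applies to $w$, the hidden set $Q_w$, and
the demands assigned to $w$. It yields a set $U_w$ that satisfies these demands
and avoids $\Omega$. There are at most $k$ calls and at most $k^2$ demands
altogether, so this takes $O(k^2)$ steps. Put
\[
 W=C\setminus\Bigl(O\cup\bigcup_{w\in I}U_w\Bigr).
\]

We check that $(I,C,W)$ is good. Let $X$ be admissible. A fragile pair is joined
by a path whose interior lies in some $U_w$, and thus avoids $I\cup X$. For any
other pair $u,v$, the set $(I\cup X)\setminus\{u,v\}$ is too small to be a cut.
This proves~\ref{G1}. The set $\Omega\cap C$ is admissible. It breaks $C$ because
the components of $G[C\setminus\Omega]$ are components of $G-\Omega$, none of
which sees $I$. This proves~\ref{G2}.

\subsection{When some component sees \texorpdfstring{$I$}{I}}

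Among the components of $G-\Omega$ that see $I$, let $D$ be one with the most
neighbors. Put $S=N(D)$, so that $I\subseteq S\subsetneq\Omega$. Let $d\in D$ and
$y\in\Omega\setminus S$. We move $S$ toward $y$. As
in~\cite{korhonen2020}, a connected set that sees $I$ keeps $I$ inside the cut.

By Lemma~\ref{lem:basic}(a), the component of $G-S$ containing $y$ is full. It
differs from $D$, so it avoids $N[D]$. We can therefore apply
Theorem~\ref{thm:avoid} to the vertex $d$, the hidden set $D$, and the demands
$(y,N(v))$ for $v\in I$. Let $U$ be the result, and let $K$ be the component of
$G[U+y]$ containing $y$. Then $K$ is connected, sees $I$, and avoids $N[D]$.

Next, use Lemma~\ref{lem:push} to guess a smallest $D,K$-cut $J$ among those
avoiding $O$. Then $|J|\le|S|$. Every vertex of $I$ has neighbors in both $D$ and
$K$, so $I\subseteq J$. Let $D'\supseteq D$ and $C\supseteq K$ be the two
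components of $G-J$ that contain these connected sets. Both are full, since for
each $z\in J$ some path from $D$ to $K$ meets $J$ only in $z$. We have guessed
the frame $(J,C,C\setminus O)$ in $O(k)$ steps, and paths through $D'$ show that
it satisfies~\ref{G1}.

For~\ref{G2}, take $X=\Omega\cap C$. The set $S\subseteq D'\cup J$ misses $C$, so
\[
 |J|+|X|\le|S|+|\Omega\setminus S|\le k,
\]
and $X$ is admissible. Suppose that some component of $G[C\setminus X]$ sees $J$,
and let $E$ be the component of $G-\Omega$ that contains it. Then
$J\subseteq N[E]$.

We claim that $E$ sees $S$. For $s\in S$, take a link from $y$ to $s$ with
respect to $\Omega$. It starts in $C$ and ends outside $C$, so it contains a
vertex $z\in J\subseteq N[E]$ other than $y$. If $z=s$, then $s\in N(E)$, because
$s\in\Omega$. Otherwise $z$ is internal, so $z\notin\Omega$ and hence $z\in E$.
The whole interior of the link then lies in $E$, and again $s\in N(E)$.

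By the choice of $D$ it follows that $N(E)=S$, so $E$ is a component of $G-S$.
The connected set $C$ avoids $S$ and meets $E$. Thus $y\in C\subseteq E$, which
contradicts $y\in\Omega$. Hence $X$ breaks $C$. This completes the proof of
Theorem~\ref{thm:frame}.\qed

\subsection{The algorithm and its running time}

\begin{algorithm}[H]
\caption{$\Extend(G,k,I,O)$}\label{alg:extend}
\begin{algorithmic}[1]
\State \textbf{if} $I\cap O\ne\emptyset$ or $|I|>k$ \textbf{then return} \texttt{No}
\State \textbf{if} $I$ is a PMC \textbf{then return} $I$
\For{each $(d,y)\in V(G)^2$ and each sequence of guesses}
 \State run the procedure of Theorem~\ref{thm:frame}, followed by that of Theorem~\ref{thm:complete}
 \State \textbf{if} the result is a solution \textbf{then return} it
\EndFor
\State \Return \texttt{No}
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every set returned by Algorithm~\ref{alg:extend} has been tested, so it is a
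solution. If a solution exists, then either $I$ is one, or
Theorems~\ref{thm:frame} and~\ref{thm:complete} show that some iteration finds
one. There are $n^2$ pairs $(d,y)$, and each run has $O(k^2)$ steps. The total
time is therefore $(k+1)^{O(k^2)}n^2(n+m)$. The enumeration scheme of
Section~\ref{sec:intro} makes at most $k$ calls in each waiting period, which
gives the same bound on the delay.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bt2001}
V.~Bouchitt\'e and I.~Todinca.
Treewidth and minimum fill-in: Grouping the minimal separators.
\emph{SIAM J. Comput.}, 31(1):212--232, 2001.

\bibitem{bt2002}
V.~Bouchitt\'e and I.~Todinca.
Listing all potential maximal cliques of a graph.
\emph{Theoret. Comput. Sci.}, 276(1--2):17--32, 2002.

\bibitem{chen2009}
J.~Chen, Y.~Liu, and S.~Lu.
An improved parameterized algorithm for the minimum node multiway cut problem.
\emph{Algorithmica}, 55(1):1--13, 2009.

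\bibitem{chitnis2016}
R.~Chitnis, M.~Cygan, M.~Hajiaghayi, M.~Pilipczuk, and M.~Pilipczuk.
Designing FPT algorithms for cut problems using randomized contractions.
\emph{SIAM J. Comput.}, 45(4):1171--1229, 2016.

\bibitem{ftv2015}
F.~V. Fomin, I.~Todinca, and Y.~Villanger.
Large induced subgraphs via triangulations and CMSO.
\emph{SIAM J. Comput.}, 44(1):54--87, 2015.

\bibitem{fv2012}
F.~V. Fomin and Y.~Villanger.
Treewidth computation and extremal combinatorics.
\emph{Combinatorica}, 32(3):289--308, 2012.

\bibitem{kenig2025}
B.~Kenig.
Connectivity-preserving important separators: A framework for cut-uncut problems.
arXiv:2511.15849, 2025.

\bibitem{kenig2026}
B.~Kenig.
Enumerating small potential maximal cliques with fixed-parameter delay.
arXiv:2610.24856, 2026.

\bibitem{korhonen2020}
T.~Korhonen.
Listing small minimal separators of a graph.
arXiv:2012.09153, 2020.

\bibitem{lawler1972}
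E.~L. Lawler.
A procedure for computing the $K$ best solutions to discrete optimization
problems and its application to the shortest path problem.
\emph{Management Sci.}, 18(7):401--405, 1972.

\bibitem{lokshtanov2018}
D.~Lokshtanov, M.~S. Ramanujan, S.~Saurabh, and M.~Zehavi.
Reducing CMSO model checking to highly connected graphs.
In \emph{ICALP 2018}, LIPIcs 107, 135:1--135:14, 2018.

\bibitem{marx2006}
D.~Marx.
Parameterized graph separation problems.
\emph{Theoret. Comput. Sci.}, 351(3):394--406, 2006.

\bibitem{murty1968}
K.~G. Murty.
An algorithm for ranking all the assignments in order of increasing cost.
\emph{Oper. Res.}, 16(3):682--687, 1968.

\end{thebibliography}
\end{document}
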